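\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Descartes' Rule over the $p$-adic Numbers:\\
Counting Roots by Means of Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real polynomial with $t+1$ terms has at most $2t$ non-zero real roots.
Lenstra proved a bound of order $t^2\log t$ over a $p$-adic field, while the
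known examples have a number of roots that is linear in $t$. We show that the
true order is $t^2$ for every $p$-adic field. If the residue field has $q$
elements, the ramification index is $e$, and $p>t+e$, the maximum is exactly
$(q-1)\,t(t+1)/2$. For every $\Q_p$ we determine the maximum up to an error
$O(t)$. The proofs use the dependencies of a Chinese remainder map and the
corners of Newton polygons, which have analogues in the approach of Stolk and Batenburg to
discrete tomography.
\end{abstract}

\section{Introduction}

Descartes' rule of signs bounds the number of real roots of a polynomial in
terms of its number of terms, whatever its degree. A polynomial with $t+1$
terms has at most $2t$ non-zero real roots, and this is best possible. It is
natural to ask for the corresponding rule over the other local fields.

In characteristic $p$ the answer was found by Poonen \cite{Poonen}: over
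$\F_q((T))$ the maximal number of distinct roots is $q^t$. For $p$-adic fields,
the existence of a bound follows from work of Denef and van den Dries
\cite{DvdD}. Lenstra \cite{Lenstra} gave an explicit bound of order
$t^2\log t$, and used it to bound the number of factors of small degree of a
sparse polynomial over a number field. Extensions to systems of equations,
and their links with algebraic complexity, are studied in
\cite{Rojas,PhillipsonRojas}. The closest earlier work known to us is that of
Avenda\~no and Krick \cite{AK}. When $p$ is large compared with $t$, they place
the maximum between $(2t-1)(q-1)$ and $(t^2-t+1)(q-1)$, where $q$ is the size
of the residue field. These bounds meet for trinomials. In general they leave
open whether the growth is linear or quadratic.

In this paper we show that it is quadratic. If a $p$-adic field contains $w$
roots of unity, we construct an integer polynomial with $t+1$ terms that has
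at least
\[
w\cdot\frac{t(t+1)}{2}
\]
distinct non-zero roots in that field. We also prove an upper bound. It equals
this number throughout the range considered by Avenda\~no and Krick, and it
differs from it by $O(t)$ for every $\Q_p$, including $\Q_2$.

Our setting resembles the framework of Stolk and Batenburg \cite{SB} for
discrete tomography, which builds on \cite{HT}. They regard the line sums of an
image as its residues under a Chinese remainder map. The linear relations
between these residues are called \emph{dependencies}. Their coefficients are
governed by the products $D_i=\prod_{j\ne i}(d_j-1)$ that generate the
conductor, and cancellation is controlled at the corners of Newton polygons.
Similar notions arise for a polynomial ring in one variable. There, a
dependency between $s+1$ residues is a polynomial with $s+1$ terms and $s$
prescribed roots. Adding a residue multiplies each conductor product by one
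new factor. Our main observation is that, for suitable exponents, a rescaling
of the variable imitates this multiplication. A single polynomial can then
act as $t$ different dependencies, at $t$ different scales.

The upper bound combines two classical devices. One is Laguerre's proof of
Descartes' rule, which removes terms by differentiation. The other is the
counting of zeros of a $p$-adic exponential polynomial in a small disc, as in
\cite{vdP}. The second device already gives the order $t^2$ for a fixed field.
The combination is needed to get the right constant.

Section \ref{classical} states the problems and recalls an example. Section
\ref{framework} introduces dependencies and corners. In Section
\ref{stability} we show that the roots of a dependency survive a small
perturbation, and in Section \ref{construction} we use this to construct
polynomials with many roots. Section \ref{upper} contains the upper bound and
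the solutions of the problems. We return to examples in Section
\ref{examples}. The facts from $p$-adic analysis that we need are stated in
the Appendix.

\section{Classical definitions and problems}\label{classical}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and prime
element $\pi$. Let $v$ be the valuation of $K$ with $v(\pi)=1$. We write
$e=v(p)$ for the ramification index, $q$ for the size of $\OO/\pi\OO$, and $w$
for the number of roots of unity in $K$. Thus $w\ge q-1$. For $K=\Q_p$ we have
$w=p-1$ if $p$ is odd and $w=2$ if $p=2$. On $\Q_p$ we use the usual valuation
$v_p$ and the absolute value $|x|=p^{-v_p(x)}$.

\begin{definition}
For $t\ge1$, let $B(t,K)$ be the largest number of roots in $K^*$, counted with
multiplicity, of a non-zero polynomial in $K[x]$ with at most $t+1$ terms. Let
$B_1(t,K)$ be defined in the same way, counting distinct roots.
\end{definition}

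Clearly $B_1(t,K)\le B(t,K)$. The results of \cite{Lenstra} and \cite{AK}
mentioned above read
\begin{align*}
B(t,K)&=O_K(t^2\log (t+1)),\\
B(t,K)&\ge(2t-1)(q-1) &&\text{if $p$ is odd},\\
B(t,K)&\le(t^2-t+1)(q-1) &&\text{if $p>t+e$}.
\end{align*}
They lead to the following two problems.

\begin{problem}[Growth]\label{growth}
Let $K$ be fixed. What is the order of growth of $B(t,K)$ as $t\to\infty$? In
particular, is it linear, as it is over the real numbers?
\end{problem}

\begin{problem}[Exact value]\label{exact}
Suppose that $p>t+e$. What is the value of $B(t,K)$?
\end{problem}

\subsection{Example}\label{trinomial}

It is shown in \cite{Lenstra} that a trinomial has at most six non-zero roots
in $\Q_2$, and that six can occur. Consider $g=3x^5+x-4$. Its Newton polygon
shows that it has a root $\alpha\in\Q_2$ of valuation $2$, and the equation
gives $\alpha/4\equiv1\pmod 8$. Furthermore,
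\[
g(1+y)=16y+30y^2+30y^3+15y^4+3y^5
\]
has the root $y=0$ and a root in $\Q_2$ of valuation $3$. So $g$ has three
roots that are squares in $\Q_2$, and $g(x^2)$ has six roots.

The three roots of $g$ form a cluster of size one and a cluster of size two.
The larger cluster has valuation $0$, although only two terms of $g$ lie on
the corresponding edge of the Newton polygon. These two terms almost cancel,
which allows the third term to take part. Our construction continues this
pattern with clusters of sizes $1,2,\dots,t$.

\section{Algebraic framework}\label{framework}

Let $k$ be a field and let $z_0,\dots,z_s$ be distinct elements of $k$, which we
call \emph{nodes}. The role of the line sum map of \cite{SB} is played by
\[
\sigma:k[Z]\longrightarrow\bigoplus_{j=0}^s k[Z]/(Z-z_j)=k^{s+1},
\qquad P\longmapsto (P(z_0),\dots,P(z_s)).
\]
The role of the tables on a finite convex set is played by the polynomials of
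degree less than $s$.

\begin{definition}
A \emph{dependency} is a vector $(\beta_0,\dots,\beta_s)\in k^{s+1}$ such that
$\sum_j\beta_jP(z_j)=0$ for all $P\in k[Z]$ of degree less than $s$.
\end{definition}

The link with sparse polynomials is as follows. Suppose that $z_j=u^{a_j}$ and
put $f=\sum_j\beta_jx^{a_j}$. Then $f(u^i)=\sum_j\beta_jz_j^i$. So $\beta$ is a
dependency precisely when $f$ vanishes at $1,u,\dots,u^{s-1}$.

In this setting the dependencies are given by Lagrange interpolation. Put
\[
D_{j,s}=\prod_{0\le l\le s,\ l\ne j}(z_j-z_l)\qquad(0\le j\le s),
\]
with $D_{0,0}=1$. These are the analogues of the conductor generators in
\cite{SB}.

\begin{lemma}\label{lagrange}
The dependencies are the multiples of $(1/D_{0,s},\dots,1/D_{s,s})$. The sum
\[
\sum_{j=0}^s\frac{(z_j-1)^i}{D_{j,s}}
\]
equals $0$ for $0\le i<s$ and $1$ for $i=s$. For $i>s$ it is a homogeneous
polynomial of degree $i-s$ in $z_0-1,\dots,z_s-1$, with integer coefficients.
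\end{lemma}
\begin{proof}
The remainder of $P$ modulo $\prod_j(Z-z_j)$ is
\[
\sum_{j=0}^s\frac{P(z_j)}{D_{j,s}}\prod_{l\ne j}(Z-z_l).
\]
Its coefficient of $Z^s$ is $\sum_jP(z_j)/D_{j,s}$. This proves the statements
for $i\le s$ and shows that the given vector is a dependency. The map $\sigma$
is injective on polynomials of degree less than $s$, so the dependencies form a
space of dimension one.

Now put $W=Z-1$. The polynomial $\prod_j(W-(z_j-1))$ is monic in $W$, and it is
homogeneous in $W$ and the $z_j-1$, with integer coefficients. The remainder of
$W^i$ is therefore homogeneous of degree $i$, with integer coefficients. Its
coefficient of $W^s$ is also its coefficient of $Z^s$.
\end{proof}

When a node is added, the products change by the rule
\begin{equation}\label{adjoin}
D_{j,s+1}=D_{j,s}\,(z_j-z_{s+1})\qquad(0\le j\le s).
\end{equation}

We also need the corners of the Newton polygon.

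\begin{definition}
Let $f=\sum_jc_jx^{a_j}\in K[x]$ be non-zero, with distinct exponents and
non-zero coefficients, and let $n\in\Z$. We say that $f$ \emph{has a corner at}
$n$ if the minimum of the numbers $v(c_j)+na_j$ is attained for exactly one $j$.
\end{definition}

\begin{lemma}\label{corners}
If $f$ has $r+1$ terms, then it has a corner at all but at most $r$ integers.
If $f$ has a corner at $n$ and $v(x_0)=n$, then
$v(f(x_0))=\min_jv(c_jx_0^{a_j})$.
\end{lemma}
\begin{proof}
The function $n\mapsto\min_j(v(c_j)+na_j)$ on the real line is the minimum of
$r+1$ affine functions with distinct slopes. It has at most $r$ break points,
and the minimum is attained more than once only at these points. The second
statement is the ultrametric inequality for a sum with one dominant term.
\end{proof}

\section{Dependencies with nodes close to $1$}\label{stability}

In this section and the next we work over $\Q_p$. We fix $t\ge1$ and put
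\[
\eta=p^{-3t-2}.
\]
Let $\Q_p\langle X\rangle$ be the ring of power series whose coefficients tend
to $0$. The norm $\|G\|$ of such a series is the largest absolute value of a
coefficient. We have $\|\binom Xi\|=1/|i!|\le p^i$. So for $|z-1|\le\eta$ the
series
\[
z^X=\sum_{i\ge0}(z-1)^i\binom Xi
\]
converges in $\Q_p\langle X\rangle$ and has norm $1$. Its value at $\xi\in\Z_p$
is the $p$-adic power $z^\xi$.

The coefficients of a dependency are very large when the nodes are close
together. The next lemma shows that the permissible error in these
coefficients is nevertheless independent of the nodes.

\begin{lemma}\label{stable}
Let $z_0,\dots,z_t\in\Z_p$ be distinct, with $|z_j-1|\le\eta$ for all $j$. Let
$1\le s\le t$, and suppose that $\beta_0,\dots,\beta_t\in\Q_p$ satisfy
\[
\Bigl|\beta_j-\frac1{D_{j,s}}\Bigr|\le\eta\quad(j\le s),
\qquad |\beta_j|\le\eta\quad(j>s).
\]
Then $G=\sum_{j=0}^t\beta_jz_j^X$ has at least $s$ distinct zeros in $\Z_p$.
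\end{lemma}
\begin{proof}
By Lemma \ref{lagrange} we have
\[
\sum_{j=0}^s\frac{z_j^X}{D_{j,s}}=\binom Xs+\sum_{i>s}h_i\binom Xi,
\qquad |h_i|\le\eta^{i-s}.
\]
The last sum has norm at most $\max_{i>s}\eta^{i-s}p^i=\eta p^{s+1}$. The left
hand side differs from $G$ by a series of norm at most $\eta$. Writing $H=s!\,G$
and $\Pi=X(X-1)\cdots(X-s+1)$, we find
\[
\|H-\Pi\|\le\eta p^{t+1}=p^{-2t-1}.
\]
In particular, $H$ has coefficients in $\Z_p$.

Let $i\in\{0,\dots,s-1\}$. Then $\Pi(i)=0$ and
\[
|\Pi'(i)|=|i!\,(s-1-i)!|\ge|(s-1)!|\ge p^{-t}.
\]
It follows that $|H(i)|\le p^{-2t-1}$ and $|H'(i)|\ge p^{-t}$. Lemma
\ref{hensel} gives a zero $\xi_i\in\Z_p$ with $|\xi_i-i|\le p^{-t-1}$. Distinct
elements of $\{0,\dots,s-1\}$ have distance at least $p^{-t}$, so the $\xi_i$ are
distinct.
\end{proof}

\section{One polynomial, many dependencies}\label{construction}

Fix non-zero integers $b$ and $u$ with $v_p(b)\ge1$ and $v_p(u-1)=d$, where
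$2\le d<\infty$. Put $\eps=|b|<1$. By Lemma \ref{exp}, the map
$\xi\mapsto u^\xi$ is a homeomorphism from $\Z_p$ onto $1+p^d\Z_p$.

The substitution $x\mapsto x/b$ divides the coefficient of $x^{a_j}$ by
$b^{a_j}$. By \eqref{adjoin}, adding a node $z_l$ divides the $j$-th coefficient
of the dependency by $z_j-z_l$. We choose the exponents so that these two
operations almost agree, for all $j<l$ at once.

\begin{lemma}\label{exponents}
There are positive integers $a_0,\dots,a_t$ such that, with $z_j=u^{a_j}$,
\begin{enumerate}
\item $\eps^{a_0}\le\eta$, and $|z_j-1|\le\eta$ for all $j$;
\item $a_{j+1}\ge(t+2)a_j$ for $0\le j<t$;
\item $|z_j-z_l-b^{a_j}|\le\eps^{(t+2)a_j}$ for $0\le j<l\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $a_0$ divisible by so high a power of $p$ that $|z_0-1|\le\eta$ and
$\eps^{a_0}\le\min(\eta,p^{-d})$. Suppose that $a_j\ge a_0$ has been chosen. Then
$z_j-b^{a_j}$ lies in $1+p^d\Z_p$, so it equals $u^\alpha$ for some
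$\alpha\in\Z_p$. Choose an integer $a_{j+1}\ge(t+2)a_j$ that is congruent to
$\alpha$ modulo so high a power of $p$ that
\[
|z_j-z_{j+1}-b^{a_j}|\le\eps^{(t+2)a_j}.
\]
This gives (2), and (3) for $l=j+1$. It also gives
$|z_j-z_{j+1}|=\eps^{a_j}\le\eta$, which implies (1). Finally, for $l>j+1$ we have
\[
|z_{j+1}-z_l|\le\max_{j<i<l}|z_i-z_{i+1}|=\eps^{a_{j+1}}\le\eps^{(t+2)a_j},
\]
and (3) follows in general.
\end{proof}

Property (3) shows that $|z_j-z_l|=\eps^{a_j}$ for $j<l$. In particular, the
nodes are distinct.

\begin{theorem}\label{clusters}
With $a_j$ and $z_j$ as in Lemma \ref{exponents}, put
\[
f=\sum_{j=0}^t\frac{b^{ja_j}}{D_{j,j}}\,x^{a_j}\in\Q[x].
\]
For each $s=1,\dots,t$, the polynomial $f$ has at least $s$ distinct roots in
$b^{-s}(1+p^d\Z_p)$.
\end{theorem}
\begin{proof}
For $\xi\in\Z_p$ we have
\[
f(b^{-s}u^\xi)=\sum_{j=0}^t\beta_jz_j^\xi,
\qquad\text{where}\quad \beta_j=\frac{b^{(j-s)a_j}}{D_{j,j}}.
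\]
It suffices to check the hypotheses of Lemma \ref{stable}. Note that
$|D_{j,j}|=\eps^{a_0+\dots+a_{j-1}}$.

First let $j\le s$. We have $|D_{j,j}|\ge\eps^{ja_j}$, and so
$|\beta_j|\le\eps^{-sa_j}$. By property (3), each factor $z_j-z_l$ with $l>j$ is
$b^{a_j}$ times a number within $\eps^{(t+1)a_j}$ of $1$. Hence \eqref{adjoin}
gives
\[
D_{j,s}=D_{j,j}\prod_{l=j+1}^s(z_j-z_l)=D_{j,j}\,b^{(s-j)a_j}(1+\tau)
=\frac{1+\tau}{\beta_j},
\qquad|\tau|\le\eps^{(t+1)a_j}.
\]
We conclude that
\[
\Bigl|\beta_j-\frac1{D_{j,s}}\Bigr|=\Bigl|\frac{\beta_j\tau}{1+\tau}\Bigr|
\le\eps^{(t+1-s)a_j}\le\eps^{a_0}\le\eta.
\]

Now let $j>s$. We have $|D_{j,j}|\ge\eps^{ta_{j-1}}$, and property (2) gives
\[
|\beta_j|\le\eps^{a_j-ta_{j-1}}\le\eps^{2a_{j-1}}\le\eta.\qedhere
\]
\end{proof}

The $t$ clusters have different valuations, so $f$ has at least
$1+2+\dots+t$ non-zero roots. Roots of unity multiply this count.

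\begin{corollary}\label{lower}
For every finite extension $K$ of $\Q_p$ and every $t\ge1$,
\[
B_1(t,K)\ge w\,\frac{t(t+1)}2.
\]
This many roots are obtained with a polynomial in $\Z[x]$.
\end{corollary}
\begin{proof}
Take $b=p^w$, $d=v_p(w)+2$ and $u=1+p^d$. By Lemma \ref{exp}, every root given
by Theorem \ref{clusters} is a $w$-th power in $\Q_p^*$. It therefore has $w$
distinct $w$-th roots in $K$. Now clear the denominators of $f(x^w)$.
\end{proof}

\begin{remark}
One polynomial can serve finitely many primes at the same time. Let $M$ be
their product, and take $b=M$ and $u=1+M^2$. At each prime, the proof of Lemma
\ref{exponents} only requires the next exponent to be large and to lie in a
given class modulo a power of that prime. These requirements are compatible,
by the Chinese Remainder Theorem. The resulting $f$ has at least $t(t+1)/2$
non-zero roots in $\Q_p$ for every $p$ dividing $M$.
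\end{remark}

\section{The upper bound}\label{upper}

We return to a general $K$. Let
\[
f=\sum_{j=0}^tc_jx^{a_j}\in K[x],
\]
with distinct exponents and non-zero coefficients. This time we use the
exponents themselves as nodes. For $0\le s\le t$ put
\[
P_s=\prod_{i<s}(Z-a_i)\in\Z[Z],\qquad
f_s=P_s\Bigl(x\frac{\mathrm d}{\mathrm dx}\Bigr)f=\sum_{j\ge s}c_jP_s(a_j)\,x^{a_j}.
\]
The polynomial $f_s$ has exactly $t+1-s$ terms. In particular, $f_t$ has a
corner at every integer.

\begin{definition}
The \emph{depth} $\kappa(n)$ of $n\in\Z$ is the least $s$ such that $f_s$ has a
corner at $n$.
\end{definition}

\begin{lemma}\label{depth}
For $1\le s\le t$, there are at most $t+1-s$ integers $n$ with $\kappa(n)\ge s$.
\end{lemma}
\begin{proof}
At such an integer, $f_{s-1}$ has no corner. As $f_{s-1}$ has $t+2-s$ terms, the
claim follows from Lemma \ref{corners}.
\end{proof}

Next we show that the depth limits the size of a cluster of roots. Put
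\[
m=\Bigl\lfloor\frac e{p-1}\Bigr\rfloor+1,\qquad U=1+\pi^m\OO,\qquad
\lambda(l)=ml-v(l!)\quad(l\ge0).
\]
We have $v(l!)\le e(l-1)/(p-1)$ for $l\ge1$. So $\lambda(l)>0=\lambda(0)$ for
$l\ge1$, and $\lambda(l)\to\infty$. We can therefore define
\[
N(s)=\max\Bigl\{l\ge0:\lambda(l)\le\max_{0\le i\le s}\lambda(i)\Bigr\}.
\]
The function $N$ is non-decreasing, with $N(0)=0$ and $N(s)\ge s$.

\begin{lemma}\label{disc}
Let $x_0\in K^*$ and put $s=\kappa(v(x_0))$. Then $f$ has at most $N(s)$ roots in
$x_0U$, counted with multiplicity.
\end{lemma}
\begin{proof}
Put $\beta_j=c_jx_0^{a_j}$ and consider the linear map
\[
r:K[Z]\longrightarrow K,\qquad r(P)=\sum_j\beta_jP(a_j).
\]
Let $M=\min_{0\le i\le s}v(r(Z^i))$. Then $v(r(P))\ge M$ for all $P\in\Z[Z]$ of
degree at most $s$. Since $r(P_s)=f_s(x_0)$ and $f_s$ has a corner at $v(x_0)$,
Lemma \ref{corners} gives
\[
M\le v(r(P_s))=\min_jv(\beta_jP_s(a_j))<\infty.
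\]
Hence $v(r(P_sQ))\ge M$ for all $Q\in\Z[Z]$. Dividing $Z^l$ by the monic
polynomial $P_s$, we conclude that $v(r(Z^l))\ge M$ for every $l\ge0$.

By Lemma \ref{exp}, the map $Y\mapsto x_0\exp(\pi^mY)$ is a bijection from $\OO$
to $x_0U$. Its derivative does not vanish. So the roots of $f$ in $x_0U$
correspond, with their multiplicities, to the zeros in $\OO$ of
\[
f(x_0\exp(\pi^mY))=\sum_{l\ge0}r(Z^l)\,\frac{\pi^{ml}}{l!}\,Y^l.
\]
The coefficient of $Y^l$ has valuation at least $M+\lambda(l)$, with equality
for some index that is at most $s$. A coefficient of minimal valuation
therefore has index at most $N(s)$. Now apply Lemma \ref{strassman}.
\end{proof}

\begin{theorem}\label{upperbound}
For every finite extension $K$ of $\Q_p$ and every $t\ge1$,
\[
B(t,K)\le(q-1)\,q^{m-1}\sum_{s=1}^tN(s).
\]
\end{theorem}
\begin{proof}
The bound increases with $t$, and a monomial has no non-zero roots. So we may
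assume that $f$ has exactly $t+1$ terms. The elements of a given valuation form
$(q-1)q^{m-1}$ cosets of $U$. By Lemma \ref{disc}, it suffices to bound
$\sum_nN(\kappa(n))$. Using $N(0)=0$ and Lemma \ref{depth}, we find
\begin{align*}
\sum_{n\in\Z}N(\kappa(n))
&=\sum_{s=1}^t\bigl(N(s)-N(s-1)\bigr)\,\#\{n:\kappa(n)\ge s\}\\
&\le\sum_{s=1}^t\bigl(N(s)-N(s-1)\bigr)(t+1-s)=\sum_{s=1}^tN(s).\qedhere
\end{align*}
\end{proof}

It remains to evaluate this sum.

\begin{lemma}\label{evaluate}
If $p>t+e$, then $m=1$ and $N(s)=s$ for all $s\le t$. In general,
\[
\sum_{s=1}^tN(s)=\frac{t(t+1)}2+O_K(t).
\]
\end{lemma}
\begin{proof}
Suppose that $p>t+e$. Then $e<p-1$, so $m=1$. For $l<p$ we have $\lambda(l)=l$.
For $l\ge p$ we have
\[
\lambda(l)\ge l-\frac{e(l-1)}{p-1}\ge p-e>t,
\]
as the middle expression increases with $l$. This proves the first statement.

For the second, put $\gamma=m-e/(p-1)>0$ and $C=e/\gamma$. Suppose that $s\le t$
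and that $l=N(s)$ exceeds $s$. Choose $i\le s$ with $\lambda(l)\le\lambda(i)$.
Let $j$ be an element of $\{i+1,\dots,l\}$ for which $v_p(j)$ is maximal. Every
other element $j'$ satisfies $v_p(j')\le v_p(j'-j)$. Hence
\[
v_p(l!/i!)\le v_p(j)+v_p\bigl((j-i-1)!\,(l-j)!\bigr)\le v_p(j)+\frac{l-i}{p-1}.
\]
It follows that $0\ge\lambda(l)-\lambda(i)\ge\gamma(l-i)-e\,v_p(j)$, that is,
$l-i\le Cv_p(j)$. Both $s$ and $j$ lie between $i$ and $l$, so
\[
N(s)-s\le Cv_p(j)\qquad\text{and}\qquad|j-s|\le Cv_p(j).
\]
In particular $j\le t+C\log_pj$, so that $j\le C't$ for a constant $C'$ that
depends only on $K$. A given $j$ arises from at most $2Cv_p(j)+1$ values of $s$.
Therefore
\[
0\le\sum_{s=1}^t(N(s)-s)\le\sum_{1\le j\le C't}Cv_p(j)\bigl(2Cv_p(j)+1\bigr)
\le C't\sum_{h\ge1}\frac{Ch(2Ch+1)}{p^h}.
\]
The last series converges.
\end{proof}

We can now solve Problems \ref{growth} and \ref{exact}.

\begin{corollary}\label{growthanswer}
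For every finite extension $K$ of $\Q_p$,
\[
w\,\frac{t(t+1)}2\le B_1(t,K)\le B(t,K)\le(q-1)\,q^{m-1}\,\frac{t(t+1)}2+O_K(t).
\]
If $e<p-1$ or $K=\Q_2$, and so in particular for every $K=\Q_p$, both $B_1(t,K)$
and $B(t,K)$ are equal to $\frac w2t^2+O_K(t)$.
\end{corollary}
\begin{proof}
The inequalities follow from Corollary \ref{lower}, Theorem \ref{upperbound} and
Lemma \ref{evaluate}. If $e<p-1$, then $(q-1)q^{m-1}=q-1\le w$. If $K=\Q_2$, then
$m=q=2$ and $(q-1)q^{m-1}=2=w$.
\end{proof}

\begin{corollary}\label{exactanswer}
If $p>t+e$, then
\[
B_1(t,K)=B(t,K)=(q-1)\,\frac{t(t+1)}2.
\]
\end{corollary}
\begin{proof}
The lower bound is Corollary \ref{lower}, as $w\ge q-1$. The upper bound follows
from Theorem \ref{upperbound} and the first part of Lemma \ref{evaluate}.
\end{proof}

\section{Examples}\label{examples}

We first return to Section \ref{trinomial}. For $K=\Q_2$ the values of
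$\lambda(l)$ begin with $0,2,3,5,5,7$, so $N(1)=1$ and $N(2)=2$. Theorem
\ref{upperbound} gives $B(2,\Q_2)\le2(1+2)=6$, and Corollary \ref{lower} gives
the same number as a lower bound. For $f=3x^{10}+x^2-4$ we have
$f_1=30x^{10}+2x^2$. The depths are $\kappa(1)=1$ and $\kappa(0)=2$, which are the
sizes of the two clusters of roots of $g$.

The first case in which the bounds of \cite{AK} differ is $t=3$. For $p\ge5$
they give $5(p-1)\le B(3,\Q_p)\le7(p-1)$, and Corollary \ref{exactanswer} shows
that the value is $6(p-1)$. To see the construction at work, write
$\delta_j=b^{a_j}$. Up to factors close to $1$, the coefficients of $f(b^{-s}y)$
in Theorem \ref{clusters} are
\[
\begin{array}{c|cccc}
s&y^{a_0}&y^{a_1}&y^{a_2}&y^{a_3}\\
\hline
1&\delta_0^{-1}&-\delta_0^{-1}&\text{small}&\text{small}\\
2&\delta_0^{-2}&-(\delta_0\delta_1)^{-1}&(\delta_0\delta_1)^{-1}&\text{small}\\
3&\delta_0^{-3}&-(\delta_0\delta_1^2)^{-1}&(\delta_0\delta_1\delta_2)^{-1}
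&-(\delta_0\delta_1\delta_2)^{-1}
\end{array}
\]
Row $s$ approximates the dependency for the nodes $z_0,\dots,z_s$, and it
produces $s$ roots. In each row only two terms are dominant, just as in Section
\ref{trinomial}.

The hypothesis of Corollary \ref{exactanswer} cannot be weakened to
$p\ge t+e$. Take $K=\Q_3$ and $t=2$, and consider the following example from
\cite{RojasZhu}. The polynomial $g=x^{10}-10x+738$ has a root in $9(1+3\Z_3)$.
Moreover,
\[
g(1+y)=729+45y^2+120y^3+\cdots
\]
has two roots of valuation $2$ and one of valuation $1$. All three lie in
$\Q_3$, because $-729/45$ is a square. So $g(x^2)$ has eight roots in $\Q_3$.
Here $N(1)=1$ and $N(2)=3$, so this example attains the bound of Theorem
\ref{upperbound}.

\section{Conclusions}

Theorem \ref{clusters} gives a polynomial with $t+1$ terms that imitates $t$
dependencies, with $1,2,\dots,t$ roots. Lemmas \ref{depth} and \ref{disc} show
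that this pattern is extremal, apart from a correction caused by the powers
of $p$ in factorials. As a result, the number of roots grows quadratically over
every $p$-adic field (Corollary \ref{growthanswer}), and its maximum is known
exactly when $p>t+e$ (Corollary \ref{exactanswer}). Over the real numbers the
maximum is $t$ times the number of roots of unity. Over these fields the
factor $t$ is replaced by $t(t+1)/2$.

Some finer questions remain. For fields with $e\ge p-1$ we have in general not
determined the leading constant, and for $p\le t+e$ we have in general not
determined the exact value. The degree of our polynomials grows like a tower
of exponentials whose height increases with $t$, and we do not know how far it
can be lowered. Finally, the roots that we construct need not lie in a fixed
number field, so the construction says nothing about the possibility of a
linear bound over a field such as $\Q(\sqrt{-1})$.

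\appendix
\section{Tools from $p$-adic analysis}

The following facts are standard. See \cite[Ch.~II.5]{Neukirch} for the
exponential function, and \cite{Cassels} for zeros of power series. We have
also used Legendre's estimate $v_p(l!)\le(l-1)/(p-1)$ for $l\ge1$.

\subsection{The exponential function}

\begin{lemma}\label{exp}
If $m>e/(p-1)$ is an integer, then $\exp$ converges on $\pi^m\OO$ and defines an
isomorphism of topological groups $\pi^m\OO\to1+\pi^m\OO$. In particular, the
following hold in $\Q_p$.
\begin{enumerate}
\item If $v_p(u-1)=d$ with $2\le d<\infty$, then $\xi\mapsto u^\xi$ is a
homeomorphism $\Z_p\to1+p^d\Z_p$.
\item If $n\ge1$ and $d\ge v_p(n)+2$, then every element of $1+p^d\Z_p$ is an
$n$-th power.
\end{enumerate}
\end{lemma}

\subsection{Zeros of power series}

\begin{lemma}[Strassman, Weierstrass]\label{strassman}
Let $F=\sum_lF_lY^l$ be a non-zero power series over $K$ whose coefficients tend
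to $0$. Let $L$ be the largest index for which $v(F_L)$ is minimal. Then $F$ has
at most $L$ zeros in $\OO$, counted with multiplicity.
\end{lemma}

\begin{lemma}[Hensel]\label{hensel}
Let $H\in\Q_p\langle X\rangle$ have coefficients in $\Z_p$. Suppose that
$x_0\in\Z_p$ satisfies $|H(x_0)|<|H'(x_0)|^2$. Then $H$ has a zero $\xi\in\Z_p$
with $|\xi-x_0|\le|H(x_0)/H'(x_0)|$.
\end{lemma}
\begin{proof}
We may assume that $c=H(x_0)/H'(x_0)$ is non-zero. By Taylor's formula,
$H(x_0+cY)/H(x_0)=1+Y+R(Y)$, where $R$ has coefficients in $p\Z_p$ that tend to
$0$. The map $Y\mapsto-1-R(Y)$ is a contraction of $\Z_p$, and its fixed point
gives the zero.
\end{proof}

\end{document}
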